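\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsthm,hyperref}

\newtheorem{lem}{Lemma}
\newtheorem{lemma}[lem]{Lemma}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{theorem}[lem]{Theorem}
\newtheorem{corollary}[lem]{Corollary}
\newtheorem{problem}[lem]{Problem}
\theoremstyle{remark}
\newtheorem{example}[lem]{Example}
\numberwithin{lem}{section}
\numberwithin{equation}{section}

\def\A{{\mathcal A}}
\def\U{{\mathcal U}}
\def\L{{\mathcal L}}
\def\FF{{\mathcal F}}
\def\I{{\mathcal I}}
\def\s{{\mathcal S}}
\def\Y{{\mathfrak Y}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\hF{{\hat F}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Newt}{Newt}
\DeclareMathOperator{\rank}{rank}

\title[Cluster variables and exchange polytopes]{Cluster variables and exchange polytopes of linear Laurent phenomenon algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

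\begin{document}
\begin{abstract}
Lam and Pylyavskyy described the Laurent phenomenon algebras attached to directed graphs. We determine the cluster variables and the clusters for an arbitrary linear seed over any unique factorization domain. Along the way we show that every Laurent phenomenon algebra of finite type, linear or not, has a polytopal cluster complex and a basis of cluster monomials. In particular, the polytopality conjecture of Lam and Pylyavskyy holds.
\end{abstract}
\maketitle

\section{Introduction}
A cluster algebra of finite type is governed by a simple polytope, its generalized associahedron \cite{CFZ,HPS}. Laurent phenomenon algebras (LP algebras), defined by Lam and Pylyavskyy \cite{LP1}, allow arbitrary irreducible exchange polynomials, and have many more finite types.

In \cite{LP2}, the same authors studied the seed with exchange polynomials $A_i+\sum_{i\to j}X_j$, where the $A_i$ are indeterminates and the sum is over the edges of a directed graph $\Gamma$. Their main theorem indexes the non-initial cluster variables by strongly connected subsets of $\Gamma$, and the clusters by nested collections. They conjectured that every LP algebra with a linear seed is of finite type and has a polytopal cluster complex \cite[Conjectures 7.5 and 7.6]{LP2}.

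The graph case is now well understood: the cluster complex is polytopal \cite{DHV,DMW}, the cluster monomials form a basis \cite{DKW}, and the positivity conjectures hold \cite{Gl,GP}. For general linear seeds, Daisey \cite{Da1} proved the finite type conjecture by showing that each non-initial cluster variable divides a nonzero principal minor of a certain matrix. That theorem does not say which factors are cluster variables, or how they group into clusters. Daisey \cite{Da2} also proved that LP algebras of finite type and rank three are polytopal in characteristic zero, using Steinitz's theorem.

In this article we find the cluster variables and clusters of all linear LP algebras, and prove polytopality in all ranks. The precise statements follow.

\subsection{Linear seeds}
Let $R$ be a unique factorization domain with fraction field $K$. A {\it linear seed} $t_0$ has cluster variables $X_1,\ldots,X_n$ and exchange polynomials
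$$
F_i=b_{i0}+\sum_{j\in[n]\setminus\{i\}}b_{ij}X_j,\qquad b_{ij}\in R.
$$
We assume only the seed axioms: each $F_i$ is irreducible and is not divisible by a variable. Constant exchange polynomials are allowed. Let $\Gamma$ be the graph on $[n]$ with an edge $i\to j$ whenever $b_{ij}\ne0$, and let $\I$ be the collection of its non-empty strongly connected subsets. Cluster variables that differ by a unit of $R$ are identified.

\subsection{Admissible subsets}
The {\it cut rank} of $I\subseteq[n]$ is
$$
r(I)=\rank\,(b_{ij})_{i\in I,\ j\in\{0,1,\ldots,n\}\setminus I}.
$$
Call $I$ {\it thin} if $|I|\ge2$ and $r(I)\le1$. Call $I$ {\it admissible} if $I\in\I$ and no proper subset of $I$ is thin.

Let $\Y$ be the $n\times n$ matrix with diagonal entries $Y_i=F_i/X_i$ and off-diagonal entries $-b_{ij}$. Write $Y_I$ for its principal minor on $I$, and $X^I=\prod_{i\in I}X_i$. Then $N_I=X^IY_I$ is a polynomial, and we shall see that it is nonzero when $I$ is admissible. For admissible $I$ with $|I|\ge2$, regard $N_I$ as a polynomial in $(X_i)_{i\in I}$, let $C_I\in R[X_j\mid j\notin I]$ be the greatest common divisor of its coefficients, and put $Q_I=N_I/C_I$. For singletons put $C_{\{i\}}=1$ and $Q_{\{i\}}=F_i$. Finally, set
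$$
Z_I=\frac{Q_I}{\prod_{j=1}^nX_j^{v_j(Q_I)}},
\qquad\text{where}\qquad
v_j\Big(\sum_s f_sX_j^s\Big)=\min_s\,(s+\ord_{F_j}f_s).
$$
Here the $f_s$ do not involve $X_j$, and $\ord_{F_j}$ is the multiplicity of the factor $F_j$.

\subsection{The exchange polytope}\label{ss:polytope}
Fix $\theta\in\R^n$ with coordinates linearly independent over $\Q$. For a nonzero Laurent polynomial $f$ in $X_1,\ldots,X_n$, let $\Newt(f)$ be its Newton polytope, let $g(f)$ be the vertex $u$ of $\Newt(f)$ minimizing $\theta\cdot u$, and let
$$
h(f)=2^{-n}\int_{[-1,1]^n}\ \max_{u\in\Newt(f)}(w\cdot u)\ dw .
$$
Thus $h(f)$ is a version of the mean width of $\Newt(f)$. For any LP algebra $\A$ with initial cluster $X_1,\ldots,X_n$, define
\begin{equation}\label{E:P}
P_\varepsilon(\A)=\{\phi\in\R^n\mid \phi\cdot g(x)\le h(x)+\varepsilon\ \text{ for all cluster variables $x$}\}.
\end{equation}

\subsection{Linear LP algebras}
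The following extends \cite[Theorem 1.1]{LP2} to all linear seeds.

\begin{theorem}\label{thm:main}
The LP algebra $\A$ generated by a linear seed
\begin{itemize}
\item has cluster variables
$$\{X_1,\ldots,X_n\}\cup\{Z_I\mid I\text{ is admissible}\};$$
\item has cluster complex dual to the simple polytope $P_\varepsilon(\A)$, for all small $\varepsilon>0$: the clusters are the sets of variables whose inequalities are tight at a vertex;
\item has the cluster monomials as a basis over $R$.
\end{itemize}
If no $F_i$ is constant, one may take $\varepsilon=0$.
\end{theorem}

Thus variables and clusters can be read off from $(b_{ij})$ without performing any mutations. The second statement proves \cite[Conjecture 7.6]{LP2}. Different admissible sets may give the same variable.

\begin{example}
Take $F_1=F_2=1+X_3$ and $F_3=1+X_1+X_2$ over $\Z$. Then $\Gamma$ is a path, whose graph LP algebra has $9$ cluster variables and $14$ clusters. The set $\{1,2\}$ is thin, so $\{1,2,3\}$ is not admissible. The cluster variables are
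$$
X_1,\quad X_2,\quad X_3,\quad Z_1=Z_2=\frac{1+X_3}{X_1X_2},\quad Y_3,\quad Y_{13},\quad Y_{23},
$$
and so there are $2\cdot7-4=10$ clusters. The factor $1+Y_3$ of $Y_{123}=Z_1(1+Y_3)$ is not a cluster variable.
\end{example}

\subsection{Nested collections}
A collection $\s\subseteq\I$ is {\it nested} if any two of its members are comparable or disjoint, and pairwise disjoint members are always the strongly connected components of their union. Its {\it support} $S$ is the union of its members. The {\it extended nested complex} has vertex set $[n]\sqcup\I$, and its faces are the sets $T\sqcup\s$ with $\s$ nested and $T\cap S=\emptyset$.

\begin{corollary}\label{cor:nested}
A linear LP algebra has at most $n+|\I|$ cluster variables. Equality holds if and only if its cluster complex is isomorphic to the extended nested complex of $\Gamma$. This happens whenever $R=R_0[A_1,\ldots,A_n]$ is a polynomial ring, $b_{i0}=A_i$, and the other $b_{ij}$ lie in $R_0$.
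\end{corollary}

The last statement was predicted in \cite[Section 1.7]{LP2}.

\subsection{General LP algebras of finite type}
Only the first statement of Theorem \ref{thm:main} depends on linearity.

\begin{theorem}\label{thm:general}
Let $\A$ be any LP algebra of finite type and rank $n$ over $R$.
\begin{enumerate}
\item For all small $\varepsilon>0$, the set $P_\varepsilon(\A)$ is a simple $n$-dimensional polytope. Its facets correspond to cluster variables, its vertices to clusters, and incidence to membership. If no initial exchange polynomial is constant, this also holds for $\varepsilon=0$.
\item The cluster monomials form an $R$-basis of $\A$. Moreover, $\A$ equals its upper LP algebra and is a unique factorization domain.
\end{enumerate}
\end{theorem}

For linear independence, compare the work of Cao \cite{Cao} on global monomials on positive spaces, which has applications to LP algebras. We make no positivity assumption. In Section \ref{sec:pos} we also show that, in finite type, positivity of the exchange polynomials forces positivity of all Laurent expansions and structure constants.

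\section{Background on Laurent phenomenon algebras}
\subsection{Seeds}
A seed $t$ consists of free generators $x_1,\ldots,x_n$ of the field $\FF=K(X_1,\ldots,X_n)$ and irreducible polynomials $F_1,\ldots,F_n\in R[x_1,\ldots,x_n]$, where $F_k$ does not involve $x_k$ and is not divisible by a variable. Let $\L(t)$ and $\L_K(t)$ be the rings of Laurent polynomials in the $x_i$ over $R$ and over $K$. The mutation $\mu_k$ replaces $x_k$ by the variable $x_k'$ given by
\begin{equation}\label{E:exchange}
x_kx_k'=\hF_k,
\end{equation}
where $\hF_k$ is $F_k$ divided by a certain monomial in the $x_j$, $j\ne k$. The rule for mutating exchange polynomials is in \cite[Section 2]{LP1}, and we will not need it explicitly.

The LP algebra $\A$ is generated over $R$ by the variables of all seeds obtained from an initial seed $t_0$. The {\it upper LP algebra} is $\U=\bigcap_t\L(t)$. A {\it cluster monomial} is a monomial, with nonnegative exponents, in the variables of one cluster. We use the following known facts.

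\begin{theorem}\label{thm:known}
The following hold in any LP algebra.
\begin{enumerate}
\item {\rm\cite[Section 2 and Theorem 5.1]{LP1}} Mutations are reversible, and $\A\subseteq\U$.
\item {\rm\cite[Theorem 1.3]{Fei}}, {\rm\cite[Section 3]{Da1}} For each seed $t$ we have $\U=\L(t)\cap\bigcap_k\L(\mu_k(t))$.
\item {\rm\cite[Theorem 3.1]{DL}}, {\rm\cite[Section 5]{Da1}} Up to units of $R$, a seed is determined by its cluster. The algebra is of finite type if and only if it has finitely many cluster variables up to units.
\end{enumerate}
\end{theorem}

We fix one representative for each cluster variable, absorb the resulting units into the $\hF_k$, and write $x\in t$ when $x$ is in the cluster of $t$.

\subsection{Factorization in the upper algebra}
Given $t$, let $v_j$ be the $F_j$-adic valuation of the ring $\L(\mu_j(t))$, extended to $\FF$. By \eqref{E:exchange}, for $f=\sum_sf_sx_j^s\in\L(t)$ we have
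\begin{equation}\label{E:v}
v_j(f)=\min_s\,(s+\ord_{F_j}f_s),
\end{equation}
as in the introduction. In particular $v_j(x_i)=\delta_{ij}$. Put $f^\circ=f/\prod_jx_j^{v_j(f)}$.

\begin{lemma}[{cf.\ \cite[Section 3]{Da1}}]\label{lem:UFD}
We have $\U=\{f\in\L(t)\mid v_j(f)\ge0\text{ for all }j\}$. The ring $\U$ is a unique factorization domain with unit group $R^\times$. Its primes are the $x_j$ and the elements $p^\circ$, for $p$ prime in $\L(t)$. If every term of $f\in\U$ contains a positive power of $x_j$, then $x_j$ divides $f$ in $\U$.
\end{lemma}
\begin{proof}
Since $\L(t)\subseteq\L(\mu_j(t))[F_j^{-1}]$, the first claim restates Theorem \ref{thm:known}(2). The map $f\mapsto f^\circ$ is multiplicative and sends units of $\L(t)$ to $R^\times$. Hence each nonzero $f\in\U$ is uniquely a product of a unit of $R$, the monomial $\prod_j x_j^{v_j(f)}$, and the $p^\circ$ for the prime factors $p$ of $f$ in $\L(t)$. The last claim follows from \eqref{E:v}.
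\end{proof}

As $t$ is arbitrary, every cluster variable is prime in $\U$. Unless stated otherwise, $v_j$ and $f^\circ$ will refer to the initial seed. Thus $Z_I=Q_I^\circ$.

\section{Newton polytopes}\label{sec:newton}
In this section $\A$ is any LP algebra, with initial cluster $X_1,\ldots,X_n$.

\subsection{Monomial valuations}
For $w\in\R^n$ and nonzero $f\in\L_K(t_0)$, let $\nu_w(f)$ be the minimum of $w\cdot u$ over $u\in\Newt(f)$. This extends to a valuation of $\FF$, trivial on $K$. For fixed $f\in\FF^\times$, the function $w\mapsto\nu_w(f)$ is continuous and positively homogeneous. The formulae
$$
\nu_\theta(f)=\theta\cdot g(f),\qquad h(f)=-2^{-n}\int_{[-1,1]^n}\nu_w(f)\,dw
$$
extend $g$ and $h$ to homomorphisms $\FF^\times\to\Z^n$ and $\FF^\times\to\R$.

The family of the $\nu_w$ behaves as if it did not depend on the seed. This point of view is familiar from tropical points of cluster varieties \cite{GHKK,CMMM}. The basis property below appears, in rank three, in \cite[Lemma 3.4]{Da2}.

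\begin{lemma}\label{lem:val}
Let $t$ be a seed and $0\ne f\in\L_K(t)$.
\begin{enumerate}
\item The vectors $g(x)$, $x\in t$, form a basis of $\Z^n$. Thus for each $u\in\Z^n$ there is a unique Laurent monomial $M_t(u)$ in the variables of $t$ with $g(M_t(u))=u$. The monomial $M_t(g(f))$ occurs in $f$.
\item If a Laurent monomial $M$ in the variables of $t$ occurs in $f$, then $\nu_w(f)\le\nu_w(M)$ for all $w\in\R^n$.
\item If $\nu_w(f)\ge0$ for all $w\in\R^n$, then $f\in K$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call a real valuation $\nu$ of $\FF$, trivial on $K$, {\it generic for $t$} if the numbers $\nu(x)$, $x\in t$, are linearly independent over $\Q$. Distinct terms of an element of $\L_K(t)$ then have distinct values, so the value of the element is the least of them. By \eqref{E:exchange},
$$
\nu(x_k')\in-\nu(x_k)+\sum_{j\ne k}\Z\,\nu(x_j).
$$
Hence a valuation generic for one seed is generic for all seeds, and its values on every cluster generate the same group.

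Taking $\nu=\nu_\theta$ gives (1). Taking $\nu=\nu_w$ gives (2) when the coordinates of $w$ are independent over $\Q$, and the general case follows by continuity.

For (3), suppose a monomial $M\ne1$ occurs in $f$. Give the variables of $t$ weights, independent over $\Q$, such that $M$ has negative weight. The least weight of a term defines a valuation $\nu$ that is generic for $t$ and has $\nu(f)<0$. It is also generic for $t_0$, so $\nu=\nu_w$ with $w_i=\nu(X_i)$.
\end{proof}

\begin{lemma}\label{lem:height}
Let $0\ne f\in\L_K(t)$ and $M=M_t(g(f))$. Then $h(M)\le h(f)$, with equality only if $f\in KM$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:val}(1,2) we have $\nu_w(f/M)\le0$ for all $w$. Integrating gives the inequality. If equality holds, then $\nu_w(f/M)=0$ for all $w$, by continuity and homogeneity. Now apply Lemma \ref{lem:val}(3).
\end{proof}

The next statement is an analogue of the proper Laurent monomial property of \cite{CL}.

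\begin{lemma}\label{lem:proper}
Let $m$ and $m'$ be cluster monomials of the seeds $t$ and $t'$. If $m$ occurs in the expansion of $m'$ in $\L(t)$, then $m$ and $m'$ are the same monomial. In particular, distinct cluster monomials have distinct vectors $g$, and they are linearly independent.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:val}(2), the element $m/m'\in\L(t')$ satisfies $\nu_w(m/m')\ge0$ for all $w$. So it is a constant $c$, by Lemma \ref{lem:val}(3). Since $c\in\L(t')$ and $c^{-1}\in\L(t)$, we have $c\in R^\times$. Unique factorization in $\U$ gives the first claim. If $g(m)=g(m')$, then $m=M_t(g(m'))$ occurs in $m'$, which gives the second.
\end{proof}

\subsection{Proof of Theorem \ref{thm:general}(1)}
Assume for the rest of this section that $\A$ is of finite type. For each seed $t$, let $\phi_t\in\R^n$ be the unique solution of the equations $\phi_t\cdot g(x)=h(x)+\varepsilon$, $x\in t$. We claim that
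\begin{equation}\label{E:strict}
\phi_t\cdot g(z)<h(z)+\varepsilon\qquad\text{for each cluster variable }z\notin t.
\end{equation}
Write $M=M_t(g(z))=\prod_ix_i^{a_i}$. The left side of \eqref{E:strict} is $h(M)+\varepsilon\sum_ia_i$. If $h(M)<h(z)$, the inequality holds for all small $\varepsilon\ge0$, and there are only finitely many pairs $(t,z)$ to consider.

Otherwise $z=cM$ by Lemma \ref{lem:height}, and $c\in R$ because $z\in\L(t)$. The valuations $v_i$ of the seed $t$ vanish on the prime $z$, so $a_i=-v_i(c)\le0$. Thus \eqref{E:strict} holds for every $\varepsilon>0$. Note that in this case $z$ divides $c$ in $\U$. If no initial exchange polynomial is constant, then each prime $p$ of $R$ satisfies $p^\circ=p$ and stays prime in $\U$. Since $z\notin R$, this case then does not arise, and $\varepsilon=0$ is allowed.

By \eqref{E:strict}, the point $\phi_t$ lies in $P_\varepsilon(\A)$, and the inequalities tight there are exactly the $n$ inequalities of $t$. Their normals are independent. So $\phi_t$ is a simple vertex, and different clusters give different vertices. Each of the $n$ edges at $\phi_t$ is obtained by releasing the inequality of one $x_k\in t$. It contains the vertex $\phi_{\mu_k(t)}\neq\phi_t$, so it is the segment joining the two.

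The graph of vertices and bounded edges of a pointed polyhedron is connected. Hence every vertex is some $\phi_t$ and every edge is bounded. It follows that $P_\varepsilon(\A)$ is a simple polytope. Each inequality in \eqref{E:P} is tight at one of these vertices, and so defines its own facet. \qed

\subsection{Proof of Theorem \ref{thm:general}(2)}
\begin{lemma}\label{lem:lead}
For each nonzero $f\in\bigcap_t\L_K(t)$ there is a cluster monomial $m$ with $g(m)=g(f)$ and $\nu_w(m)\ge\nu_w(f)$ for all $w$. The latter condition says that $\Newt(m)\subseteq\Newt(f)$.
\end{lemma}
\begin{proof}
The normal cones at the vertices of $P_\varepsilon(\A)$ cover $\R^n$. So for some $t$, the vector $g(f)$ is a nonnegative combination of the $g(x)$, $x\in t$. Take $m=M_t(g(f))$ and apply Lemma \ref{lem:val}(1,2).
\end{proof}

Subtracting a suitable multiple of $m$ from $f$ cancels the term $X^{g(f)}$, and decreases the number of lattice points in the Newton polytope. By induction, each $f\in\U$ is a finite combination $\sum c_mm$ of cluster monomials with $c_m\in K$. By Lemma \ref{lem:proper}, if $m$ is a cluster monomial of $t$, then
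\begin{equation}\label{E:coef}
c_m\text{ is the coefficient of $m$ in the expansion of $f$ in }\L(t).
\end{equation}
In particular $c_m\in R$. So the cluster monomials form an $R$-basis of $\U$. Hence $\A=\U$, which is factorial by Lemma \ref{lem:UFD}. \qed

\subsection{A test for compatibility}
\begin{lemma}\label{lem:compat}
Let $z_1,\ldots,z_k$ be cluster variables and $w_1,\ldots,w_k\in\R^n$. Suppose that, for each $a$, the variable $z_a$ is the unique cluster variable on which $\nu_{w_a}$ is positive, and that $\nu_{w_a}(z_b)\ge0$ for $b<a$. Then $z_1,\ldots,z_k$ lie in a common cluster.
\end{lemma}
\begin{proof}
Let $m$ be given by Lemma \ref{lem:lead} for $f=z_1\cdots z_k$. Then $\nu_{w_k}(m)>0$, so $z_k$ is a factor of $m$. The cluster monomial $m/z_k$ satisfies $\nu_w(m/z_k)\ge\nu_w(z_1\cdots z_{k-1})$ for all $w$. Repeating the argument, we find that every $z_a$ is a factor of $m$.
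\end{proof}

\section{Principal minors}
We return to a linear seed. Finite type is not assumed in this section.

\subsection{Cramer's rule}
Let $\emptyset\ne I\subseteq[n]$, with indicator vector $e_I$. Write $\deg_If=-\nu_{-e_I}(f)$ for the degree of $f$ in the variables $(X_i)_{i\in I}$. For $i\in I$, put
$$
G_i=G_i^I=b_{i0}+\sum_{j\in[n]\setminus I}b_{ij}X_j .
$$
These polynomials span a $K$-vector space of dimension $r(I)$. The principal submatrix of $\Y$ on $I$ sends $(X_i)_{i\in I}$ to $(G_i)_{i\in I}$. So for each $j\in I$,
\begin{equation}\label{E:cramer}
X_jY_I=\sum_{i\in I}D_{ji}\,G_i ,
\end{equation}
where the cofactor $D_{ji}$ is a polynomial over $R$ in the $Y_k$, $k\in I\setminus\{j\}$, of degree at most one in each. Since $\deg_IY_k\le0$ for $k\in I$, we get $\deg_IY_I<0$.

By Lemma \ref{lem:UFD}, each $Y_i$ lies in $\U$, and hence so does $Y_I$. By block triangularity, $Y_I$ is the product of the $Y_J$ over the strongly connected components $J$ of $I$.

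Call $I$ {\it free} if it has no thin subset, counting $I$ itself. The strongly connected components of a free set are free and admissible.

\begin{lemma}\label{lem:rank}
A minimal thin set has cut rank $1$. An admissible set has positive cut rank.
\end{lemma}
\begin{proof}
Suppose $I\ne\emptyset$ and $r(I)=0$. For $i\in I$, the polynomial $F_i$ is homogeneous and involves only variables from $I\setminus\{i\}$. It is not divisible by a variable, so $|I|\ge3$. Removing one element from $I$ then leaves a thin set.
\end{proof}

\subsection{Nonvanishing and irreducibility}
The leading term argument in the next proof is that of \cite[Section 4]{Da1}.

\begin{lemma}\label{lem:nonzero}
If $I$ is admissible, then $Y_I\ne0$. If $I$ is also free, then $C_I\in R$.
\end{lemma}
\begin{proof}
Let $\mathfrak p$ be a prime ideal of $K[X_j\mid j\notin I]$ that does not contain all the $G_i$. We show that $N_I$ is nonzero modulo $\mathfrak p$.

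Add a root $*$ to the graph on $I$, with an edge $i\to *$ labeled $G_i$ whenever $G_i\notin\mathfrak p$. Label each edge $i\to j$ by $b_{ij}X_j$. By the matrix-tree theorem, $N_I$ is congruent to the sum, over spanning trees directed towards $*$, of the product of the labels. Every vertex has a path to $*$. Number the vertices $0,1,\ldots,|I|$ in order of distance to $*$, and give $X_j$ the number of $j$ as its weight. Sending each $i\in I$ to its lowest numbered out-neighbor defines a tree. It is the unique tree of least weight, so its term does not cancel.

By Lemma \ref{lem:rank} we may take $\mathfrak p=0$, which gives $Y_I\ne0$. Now suppose that $C_I$ has a nonconstant irreducible factor $\pi$, so that $|I|\geq2$. Then $\mathfrak p=(\pi)$ must contain every $G_i$. The $G_i$ have degree at most one, so they are scalar multiples of $\pi$, and $I$ is thin.
\end{proof}

The following fact is well known, and we include a proof.

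\begin{lemma}\label{lem:irr}
Let $I\in\I$, and let $\Delta_I$ be the determinant of the $I\times I$ matrix with indeterminates $y_i$ on the diagonal and $-b_{ij}$ off it. Then $\Delta_I$ is irreducible over every extension field of $K$.
\end{lemma}
\begin{proof}
The polynomial $\Delta=\Delta_I$ has degree one in each variable, so a nontrivial factorization would put some $y_i$ and $y_j$ in different factors. Then $\partial_i\Delta\,\partial_j\Delta=\Delta\,\partial_i\partial_j\Delta$. These derivatives are principal minors. By Dodgson's condensation, the product of the $(i,j)$ and $(j,i)$ cofactors is therefore zero.

One of these cofactors equals $\sum_pb_p\Delta_{I\setminus p}$, summed over simple paths $p$ from $i$ to $j$ in $I$, where $b_p$ is the product of the coefficients along $p$. If $p$ is a shortest such path, no other path from $i$ to $j$ uses only vertices of $p$. So $\prod_{k\in I\setminus p}y_k$ has coefficient $b_p\ne0$. By symmetry the other cofactor is also nonzero, a contradiction.
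\end{proof}

\subsection{Elements of negative degree}
We now characterize $Z_I$ inside $\U$.

\begin{prop}\label{prop:unique}
Let $I$ be admissible. Then $Q_I/X^I\in\U$. Up to units, $Z_I$ is the unique prime of $\U$ with $\deg_I<0$.
\end{prop}
\begin{proof}
For $i\in I$ we have $v_i(C_I)=0$. Indeed, if $|I|\ge2$, then $F_i$ involves a variable from $I$ while $C_I$ does not. Thus $v_i(Q_I)=v_i(X^IY_I)\ge1$. This shows that $Q_I/X^I\in\U$ and that
$$\deg_IZ_I\le\deg_I(Q_I/X^I)=\deg_IY_I<0.$$
So $Z_I$ has a prime factor of negative degree. It therefore suffices to show that $Z_I$ divides every nonzero $f\in\U$ with $\deg_If<0$. By Lemma \ref{lem:UFD}, it is enough that $Q_I$ divides $f$ in $\L(t_0)$.

By \eqref{E:v}, for $s>0$ the coefficient of $X_j^{-s}$ in $f$ is divisible by $F_j^s$. This settles the case $|I|=1$. It also shows that, for every $j$,
\begin{equation}\label{E:local}
f\in R[X_j,\ Y_j,\ X_i^{\pm1}\mid i\ne j].
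\end{equation}

Let $|I|\ge2$ and $K_I=K(X_j\mid j\notin I)$. By \eqref{E:cramer} and Lemma \ref{lem:nonzero}, the $Y_i$, $i\in I$, generate $\FF$ over $K_I$. So $E=K_I[Y_i\mid i\in I]$ is a polynomial ring with fraction field $\FF$. We bound the order of $f$ at each prime of $E$.

By Lemma \ref{lem:irr}, the element $Y_I$ is such a prime. It involves $Y_j$, while the right side of \eqref{E:cramer} is nonzero and does not. Hence each $X_j$, $j\in I$, has order exactly $-1$ at $Y_I$. Since $\deg_If<0$, the order of $f$ there is positive.

Let $\pi$ be any other prime of $E$. Its residue field $\kappa$ contains $K_I$ and has transcendence degree $n-1$ over $K$. All the $X_j$ are regular at $\pi$, by \eqref{E:cramer}. Let $J\subseteq I$ be the set of $j$ for which $X_j$ vanishes at $\pi$. Since $Y_i=F_i/X_i$, the field $\kappa$ is generated over $K$ by the residues of the $X_i$, $i\in[n]\setminus J$, and of the $Y_j$, $j\in J$.

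For $j\in J$, the element $F_j=X_jY_j$ vanishes at $\pi$. Thus the residues of the $X_i$, $i\notin J$, solve the linear system $G^J_j=0$, $j\in J$. This system is consistent and has rank $r(J)$, so
$$
n-1\le\big(n-|J|-r(J)\big)+|J|.
$$
Hence $r(J)\le1$. Also $J\ne I$, because some $G^I_i$ is a nonzero element of $K_I$. As $I$ is admissible, we conclude that $|J|\le1$. Applying \eqref{E:local} with $J\subseteq\{j\}\subseteq I$ shows that $f$ is regular at $\pi$.

We have shown that $f\in Y_IE$. Hence $Q_I$ divides $f$ in $K_I[X_i^{\pm1}\mid i\in I]$. Since $Q_I$ is primitive, Gauss's lemma gives divisibility in $\L(t_0)$.
\end{proof}

\section{Linear LP algebras}
\subsection{Locating the cluster variables}
As in \cite[Section 5]{Da1}, the idea is to consider the initial variables that have the worst pole along a given cluster variable. Thin sets then let us identify which prime factor occurs.

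\begin{prop}\label{prop:list}
Every cluster variable other than $X_1,\ldots,X_n$ equals $Z_I$ for some admissible $I$.
\end{prop}
\begin{proof}
Let $x$ be such a variable. It is enough to show that $x$ divides $Y_I$ for some free $I\in\I$, or that $x$ divides $Q_I/X^I$ for some admissible $I$. Indeed, in the second case $x=Z_I$, by Proposition \ref{prop:unique}. In the first case $C_I\in R$ by Lemma \ref{lem:nonzero}, so $x$ is either $Z_I$ or $p^\circ$ for a prime $p$ of $R$. If $x=p^\circ$, then $p^\circ\ne p$, because $x\notin R$. This forces $p$ to be associate to some $F_i$, and then $x=Z_{\{i\}}$.

Choose a seed $t$ containing $x$, and let $\rho$ be the valuation giving the lowest power of $x$ in an element of $\L(t)$. By Lemma \ref{lem:UFD}, the variable $x$ divides every $f\in\U$ with $\rho(f)>0$. The variable $x'$ obtained by mutating $x$ lies in $\L(t_0)$ and has $\rho(x')=-1$. So $\min_i\rho(X_i)=-d$ is negative. Let
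$$S=\{i\mid\rho(X_i)=-d\}.$$
For $i\in S$ we have $\rho(Y_i)\ge0$.

\smallskip\noindent{\bf Case $S$ is free:}
We have $\rho(G^S_i)>-d$ for $i\in S$, so \eqref{E:cramer} gives $\rho(Y_S)>0$. Thus $x$ divides $Y_I$ for a strongly connected component $I$ of $S$, and $I$ is free.

\smallskip\noindent{\bf Case $S$ is not free:}
Let $J\subseteq S$ be a minimal thin set. By Lemma \ref{lem:rank} we can write $G^J_i=c_iL$, with $c_i\in R$ and $L\in R[X_k\mid k\notin J]$ primitive. By \eqref{E:cramer}, for each $j\in J$,
$$
\frac{Y_J}{L}=\frac{D_j}{X_j},\qquad\text{where } D_j=\sum_{i\in J}c_iD_{ji}\in\U .
$$
Since $|J|\ge2$, for any $k$ we may choose $j\ne k$ and conclude that $v_k(Y_J/L)\ge0$. So $Y_J/L\in\U$. Moreover $\rho(Y_J/L)\ge d>0$, so $x$ divides $Y_J/L$, and hence $Y_J$. If $J$ is not strongly connected, its components are free by minimality, and we are done.

If $J$ is strongly connected, it is admissible. The polynomial $N_J/L=X^{J\setminus\{j\}}D_j$ has total degree at most $|J|-1$. It is divisible by $Q_J$, because $L$ divides $C_J$. Therefore
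$$\rho(Q_J/X^J)\ge-d(|J|-1)+d|J|>0,$$
and $x$ divides $Q_J/X^J$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
By Proposition \ref{prop:list}, the algebra $\A$ is of finite type, which recovers the theorem of \cite{Da1}. So all the results of Section \ref{sec:newton} apply.

Let $I$ be admissible. By Lemma \ref{lem:lead}, there is a cluster monomial $m$ with $\deg_Im\le\deg_IY_I<0$. Some cluster variable in $m$ then has negative degree. It is prime in $\U$, so it equals $Z_I$ by Proposition \ref{prop:unique}. This completes the list of cluster variables. The other statements follow from Theorem \ref{thm:general}. \qed

\subsection{Proof of Corollary \ref{cor:nested}}
\begin{prop}\label{prop:nested}
Let $\s$ be a nested collection of admissible sets, with support $S$. Then $\{X_j\mid j\notin S\}\cup\{Z_I\mid I\in\s\}$ is contained in a cluster.
\end{prop}
\begin{proof}
We apply Lemma \ref{lem:compat}, with the weight $e_j$ for $X_j$ and the weight $-e_I$ for $Z_I$. The uniqueness hypothesis holds by Lemma \ref{lem:UFD} and Proposition \ref{prop:unique}.

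List the $X_j$ first. The maximal members of $\s$ are the strongly connected components of $S$, so one of them, say $I$, receives no edge from $S\setminus I$. List $Z_I$ last, and order $\s\setminus\{I\}$ recursively in the same way.

Clearly $\deg_IX_j=0$ for $j\notin S$. It remains to check that $\deg_IZ_J\le0$ for the other $J\in\s$. If $J\subset I$, this holds because $Q_J$ has degree at most $|J|$ and $v_j(Q_J)\ge1$ for $j\in J$. Otherwise $J\subseteq S\setminus I$, and $Q_J$ involves no variable from $I$.
\end{proof}

The bound in the corollary is immediate from Theorem \ref{thm:main}. It is attained if the cluster complex is the extended nested complex, by counting vertices.

Conversely, suppose it is attained. Then every $I\in\I$ is admissible, and the $Z_I$ are distinct. By Proposition \ref{prop:nested}, the extended nested complex embeds in the cluster complex. Its facets have $n$ elements, and each element of a facet can be exchanged to give another facet \cite[Section 3]{LP2}. By Theorem \ref{thm:general}, any $n-1$ variables lie in at most two clusters. So the clusters coming from nested collections are closed under mutation, and there are no others.

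Finally, suppose $b_{i0}=A_i$ as in the statement. Let $J\subsetneq I\in\I$ with $|J|\ge2$. Some column $(b_{jk})_{j\in J}$ with $k\in I\setminus J$ is nonzero, and it is not proportional to $(A_j)_{j\in J}$. Hence $I$ is admissible.

The constant term of $N_I$ is $\prod_{i\in I}A_i\ne0$, so no $Q_I$ is divisible by a variable. If $Z_I=Z_J$, it follows that $Q_I$ and $Q_J$ are associate. If moreover $j\in J\setminus I$, then $v_j(N_I)\ge v_j(Q_J)\ge1$. Thus $F_j$ divides $N_I|_{X_j=0}$, a nonzero polynomial not involving $A_j$. This is impossible, so the $Z_I$ are distinct. \qed

\section{Examples}
\subsection{The pentagon}
Let $F_1=1+X_2$ and $F_2=1+X_1$, and let $\theta$ have positive coordinates. The variables $X_1,X_2,Y_1,Y_2,Y_{12}$ have vectors $g$ equal to $e_1,e_2,-e_1,-e_2,-e_1-e_2$, and values of $h$ equal to $0,0,\frac14,\frac14,\frac5{12}$. So $P_0(\A)$ is the pentagon
$$
-\tfrac14\le\phi_1\le0,\qquad -\tfrac14\le\phi_2\le0,\qquad \phi_1+\phi_2\ge-\tfrac5{12}.
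$$

\subsection{A cluster that is not nested}
Over a field, take $F_1=X_2+X_3$, $F_2=X_1+X_3$ and $F_3=X_1+qX_2$, with $q\ne0$. The admissible sets are those of size one or two. For $q\ne1$ there are nine cluster variables, including
$$
Z_{12}=\frac{X_1+X_2+X_3}{X_1X_2},\qquad
Z_{13}=\frac{X_1+qX_2+qX_3}{X_1X_3},\qquad
Z_{23}=\frac{X_1+qX_2+X_3}{X_2X_3}.
$$
We have $\deg_IZ_J=0$ for distinct two-element sets $I$ and $J$. By Lemma \ref{lem:compat} these three variables form a cluster, although no two of the sets are nested. For $q=1$, all three sets give the single variable $(X_1+X_2+X_3)/(X_1X_2X_3)$.

\section{Positivity and open problems}\label{sec:pos}
Let $R_+\subseteq R$ contain $0$ and $1$ and be closed under addition and multiplication. The following shows that the analogue of \cite[Conjecture 7.1(1)]{LP2} implies the analogues of \cite[Conjectures 7.1(2) and 7.3(2)]{LP2} in any finite type. The proof is an elementary form of the broken line argument of \cite{GHKK}.

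\begin{theorem}\label{thm:pos}
Let $\A$ be an LP algebra of finite type. Suppose that, in every seed, the exchange Laurent polynomials $\hF_k=x_kx_k'$ have coefficients in $R_+$. Then every product of cluster variables has coefficients in $R_+$, both in each ring $\L(t)$ and in the basis of cluster monomials.
\end{theorem}
\begin{proof}
By \eqref{E:coef}, it suffices to treat the Laurent expansions of one cluster variable $z$. Let $c_t(u)$ be the coefficient of $M_t(u)$ in $z$. Suppose some $c_t(u)\notin R_+$. Among the finitely many such pairs $(t,u)$, minimize $\theta\cdot u$, and then maximize $\phi_t\cdot u$.

If $M_t(u)$ were a cluster monomial, then $c_t(u)\in\{0,1\}$ by Lemma \ref{lem:proper}. So some $x_k$ has exponent $-a<0$ in $M_t(u)$. Let $t'=\mu_k(t)$. The coefficient of $x_k^{-a}$ in $z\in\L(t)$ is $\hF_k^{\,a}$ times the coefficient of $(x_k')^a$ in $z\in\L(t')$. Hence $c_t(u)$ is a sum, over the terms $\gamma M$ of $\hF_k^{\,a}$, of the products $\gamma\,c_{t'}(u')$, where
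$$u'=u-g(M)+g(\hF_k^{\,a}).$$
Each $\gamma$ lies in $R_+$. By Lemma \ref{lem:val}(2), either $\theta\cdot u'<\theta\cdot u$ or $u'=u$. Moreover, \eqref{E:strict} gives
$$(\phi_{t'}-\phi_t)\cdot u=-a\,(\phi_{t'}-\phi_t)\cdot g(x_k)>0.$$
By the choice of $(t,u)$, each $c_{t'}(u')$ lies in $R_+$. Then so does $c_t(u)$, a contradiction.
\end{proof}

Positivity in the initial seed alone is not enough for an arbitrary $R_+$. Over $\Z[A]$, the seed $F_1=X_2+1+A^3$, $F_2=X_1+1+A$ has
$$Q_{12}=(1-A+A^2)X_1+X_2+1+A^3,$$
whose coefficients do not all lie in $\Z_{\ge0}[A]$. We have not settled the following two questions.

\begin{problem}
Suppose $R=\R$ and all $b_{ij}\ge0$. Can the cluster variables be scaled so that the hypothesis of Theorem \ref{thm:pos} holds with $R_+=\R_{\ge0}$?
\end{problem}

\begin{problem}
Describe the vertices of $P_\varepsilon(\A)$ for a general linear seed by a rule like that for nested collections. Is their number at most the number of clusters of the graph LP algebra of $\Gamma$, as suggested in \cite[Section 1.7]{LP2}?
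\end{problem}

\begin{thebibliography}{CMMM}
\bibitem[Cao]{Cao} P.~Cao, Linear independence of global monomials on positive spaces, arXiv:2608.30907.
\bibitem[CL]{CL} G.~Cerulli Irelli and D.~Labardini-Fragoso, Quivers with potentials associated to triangulated surfaces, Part III: tagged triangulations and cluster monomials, Compos. Math. 148 (2012).
\bibitem[CFZ]{CFZ} F.~Chapoton, S.~Fomin, and A.~Zelevinsky, Polytopal realizations of generalized associahedra, Canad. Math. Bull. 45 (2002).
\bibitem[CMMM]{CMMM} M.-W.~Cheung, T.~Magee, T.~Mandel, and G.~Muller, Valuative independence and cluster theta reciprocity, arXiv:2505.09585.
\bibitem[Da1]{Da1} O.~Daisey, Linear Laurent phenomenon algebras are of finite type, arXiv:2610.17441.
\bibitem[Da2]{Da2} O.~Daisey, Exchange polytopes of rank three Laurent phenomenon algebras, arXiv:2612.37171.
\bibitem[DKW]{DKW} G.~Z.~Dantas e Moura, R.~C.~Telekicherla Kandalam, and D.~Woodruff, Cluster monomials in graph Laurent phenomenon algebras, Algebr. Comb. 8 (2025), 997--1019.
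\bibitem[DM+]{DMW} Q.~Dao, C.~Meng, J.~Wellman, Z.~Xu, C.~Yost-Wolff, and T.~Yu, Extended nestohedra and their face numbers, preprint, 2019.
\bibitem[DHV]{DHV} S.~Devadoss, T.~Heath, and W.~Vipismakul, Deformations of bordered surfaces and convex polytopes, Notices Amer. Math. Soc. 58 (2011).
\bibitem[DL]{DL} Q.~Du and F.~Li, Some elementary properties of Laurent phenomenon algebras, Electron. Res. Arch. 30 (2022), 3019--3041.
\bibitem[Fei]{Fei} J.~Fei, Symmetric branching via Laurent phenomenon algebras, preprint, 2026.
\bibitem[Gl]{Gl} R.~Glew, Positivity for graph Laurent phenomenon algebras, arXiv:2610.08914.
\bibitem[GP]{GP} R.~Glew and P.~Pylyavskyy, Cycle popping and positivity in linear Laurent phenomenon algebras, arXiv:2611.31443.
\bibitem[GHKK]{GHKK} M.~Gross, P.~Hacking, S.~Keel, and M.~Kontsevich, Canonical bases for cluster algebras, J. Amer. Math. Soc. 31 (2018).
\bibitem[HPS]{HPS} C.~Hohlweg, V.~Pilaud, and S.~Stella, Polytopal realizations of finite type $\mathbf g$-vector fans, Adv. Math. 328 (2018).
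\bibitem[LP1]{LP1} T.~Lam and P.~Pylyavskyy, Laurent phenomenon algebras, Camb. J. Math. 4 (2016); arXiv:1206.2611.
\bibitem[LP2]{LP2} T.~Lam and P.~Pylyavskyy, Linear Laurent phenomenon algebras, Int. Math. Res. Not. IMRN (2016); arXiv:1206.2612.
\end{thebibliography}

\end{document}
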